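\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\SW}{\mathcal S_{\mathcal L}+\mathcal W_{\mathcal L}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}
\title{Strict convexity of the surface tension for\\ monotone and submodular random surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
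Lammers and Tassy proved that stochastically monotone models of random Lipschitz functions on $\Z^d$ have a strictly convex surface tension, under an extra hypothesis on the extremal slopes when the heights are integers. We remove this hypothesis for their entire class of potentials, infinite range included. We also prove strict convexity for every confining submodular potential of finite range, with integer or real heights and with no Lipschitz condition. This settles the strict convexity part of a question of Sheffield. Both proofs use a strong maximum principle for local Gibbs measures in place of the argument of Burton and Keane.
\end{abstract}

\section{Introduction}

\subsection{Preface}

Consider a random function from $\Z^d$ to $E\in\{\Z,\R\}$ whose law is given by an interaction between height differences. On large scales it is expected to follow a minimizer of $\int\sigma(\nabla f)$, where $\sigma$ is the \emph{surface tension} of the model. The function $\sigma$ is always convex. An affine piece would mean that phases of different slopes coexist, and could leave the limit shape undetermined. One therefore wants $\sigma$ to be strictly convex on the interior $U_\Phi$ of the set where it is finite.

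This is known for dimers through an exact formula \cite{CKP}, and for uniformly convex real-valued interactions \cite{DGI}. Sheffield \cite{S} proved it for general convex nearest-neighbor interactions by cluster swapping. He asked whether his theory extends to \emph{submodular} potentials of finite range, that is, those satisfying the FKG lattice condition. Lammers and Tassy \cite{LT} then treated stochastically monotone models with many-body interactions, possibly of infinite range. Recently Narayanan and Vu \cite{NV} proved strict convexity for hives, a real-valued model outside the monotone setting.

The theorem of \cite{LT} has two restrictions. First, for $E=\Z$ it assumes that
\begin{equation}\label{eq:extra}
\{h=\sigma\}\cap\partial U_\Phi\text{ is convex for every affine }h\le\sigma.
\end{equation}
This is verified there for the classical models, and for submodular potentials whose Lipschitz constraint is ``freezing''. Whether other monotone models can have an affine piece is left open. Second, the height functions must be Lipschitz, so that Sheffield's question is answered only in part.

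\subsection{Description of the main results}

We remove the first restriction in general, and the second for submodular potentials. Formal statements are in Section~\ref{sec:main}.

\begin{theorem*}[monotone potentials]
Every monotone potential in the class of \cite{LT} has a surface tension which is strictly convex on $U_\Phi$. Hypothesis \eqref{eq:extra} is not needed.
\end{theorem*}

\begin{theorem*}[submodular potentials]
Let $\Phi$ be a nonnegative submodular potential of finite range whose energy diverges with the gradient. Then $\sigma$ is strictly convex on $U_\Phi$, both for $E=\Z$ and for $E=\R$.
\end{theorem*}

The second theorem allows unbounded gradients, energies of linear growth, and hard constraints which are one-sided or two-sided.

\subsection{Ideas and strategy of the proof}

Both \cite{S} and \cite{LT} reach a contradiction through the uniqueness of an infinite cluster. This requires local surgery, which may be impossible in a phase whose slope lies in $\partial U_\Phi$. That is the reason for \eqref{eq:extra}.

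Suppose that two ergodic phases share a supporting plane of $\sigma$. We realize both in one domain at negligible entropic cost, and reveal them along the level sets of their difference, as suggested by the moats of \cite{LT}. A third surface is sampled at the same time. At each site it borrows the random input of one of the two phases, and a simple rule keeps it close to their average. This produces an ergodic phase at the midpoint slope. Iterating, we find ergodic phases with slopes in $U_\Phi$. The same exploration then yields two ordered surfaces, both of negligible cost, which agree up to a level set and separate shortly afterwards. A strong maximum principle forbids this. The deterministic analogue is the non-crossing of minimizers behind the strict convexity of the minimal average action \cite{Senn}.

For submodular potentials we compare partition functions on a torus using the Pr\'ekopa--Leindler inequality and its discrete version \cite{KL,HKS}. We first integrate out a periodic array of boxes. A maximum principle shows that a typical box makes the inequality strict, so the total gain is of volume order. The use of log-concavity on the torus and the truncation by pyramids go back to \cite{S}. Equality in the four functions theorem is studied in general by Chan and Pak \cite{CP}. We prove the case that we need directly.

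\subsection{Open questions}

One would like a common generalization: strict convexity for every confining monotone potential, whether or not it is Lipschitz or submodular. We do not prove this. Our exploration needs a deterministic bound on the amount by which the difference of two surfaces overshoots a level, and without such a bound we rely on submodularity. We also obtain no explicit modulus of convexity.

\section{The thermodynamical formalism}

Fix $d\ge2$, the set $E$ with its counting or Lebesgue measure $\lambda$, a full-rank sublattice $\cL\subset\Z^d$, and $N\in\N$ with $N\Z^d\subset\cL$. Write $|\cdot|$ for the maximum norm, $d_1$ for the graph metric, $\theta_x\phi=\phi(\cdot+x)$, and $\Pi_n=\{0,\dots,n-1\}^d$. The set $\partial^R\Lambda$ consists of the sites of $\Lambda$ within $d_1$-distance $R$ of its complement. Constants $c,C>0$ may change from line to line.

A \emph{potential} is a family of functions $\Phi_A:E^{\Z^d}\to(-\infty,\infty]$ indexed by finite sets $A$, where $\Phi_A$ depends only on height differences in $A$ and $\Phi_{A+x}=\Phi_A\circ\theta_x$ for $x\in\cL$. It has \emph{range} $R$ if $\Phi_A=0$ whenever the $d_1$-diameter of $A$ exceeds $R$. Put
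\[
H_\Lambda=\sum_{A\cap\Lambda\ne\emptyset}\Phi_A,\qquad H^0_\Lambda=\sum_{A\subset\Lambda}\Phi_A.
\]
The local Gibbs measure $\gamma_\Lambda(\cdot,\psi)$ equals $\psi$ off $\Lambda$ and has density $e^{-H_\Lambda}/Z_\Lambda(\psi)$ with respect to $\lambda^\Lambda$. The expectation of $g$ is written $\gamma_\Lambda(g,\psi)$.

Let $\mu$ be an $\cL$-invariant law of height differences, with integrable increments. Its slope is the linear functional $S(\mu)$ which equals $\mu(\phi(x)-\phi(0))$ at each $x\in\cL$. Let $\mu_n$ be the law of $\phi-\phi(0)$ on $\Pi_n\setminus\{0\}$, and let $\cH(\cdot|\cdot)$ denote relative entropy. The specific free energy and the surface tension are
\[
\cH(\mu|\Phi)=\limsup_{n\to\infty}n^{-d}\big(\cH(\mu_n|\lambda^{\Pi_n\setminus\{0\}})+\mu(H^0_{\Pi_n})\big),\qquad
\sigma(u)=\inf_{S(\mu)=u}\cH(\mu|\Phi).
\]
The function $\sigma$ is convex, and $U_\Phi$ is the interior of $\{\sigma<\infty\}$. A \emph{minimizer} is a measure with $\cH(\mu|\Phi)=\sigma(S(\mu))<\infty$.

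\section{The classes of models}

\subsection{Monotone Lipschitz potentials}

We recall the class $\SW$ of \cite[Section 3]{LT} for $E=\Z$, the only case in which we have something to prove. (Section numbers refer to the arXiv version.) Let $q$ be an $\cL$-invariant integer-valued function on pairs of sites which satisfies the triangle inequality, with $q(x,x)=0$ and $q(x,y)+q(y,x)>0$ for $x\ne y$. Assume that $q$ is the path distance generated by its values on a connected periodic graph whose edges have length at most $R$. Let $\Omega_q$ be the set of $\phi$ with $\phi(y)-\phi(x)\le q(x,y)$ for all $x,y$, and fix an integer $K$ with $q\le Kd_1$.

The class consists of the sums $\Phi=\Psi+\Xi$ of the following form. The potential $\Psi$ is nonnegative, has range $R$, and is infinite exactly on those edges of the graph where the constraint fails. The potential $\Xi$ satisfies $\sup_{x,\phi}\sum_{A\ni x}|\Xi_A(\phi)|<\infty$, and the sum of $|\Xi_A|$ over the sets meeting both $\Pi_n$ and its complement is $o(n^d)$, uniformly in $\phi$. The potential is \emph{monotone} if $\gamma_\Lambda(\cdot,\psi)$ is stochastically dominated by $\gamma_\Lambda(\cdot,\psi')$ whenever $\psi\le\psi'$ in $\Omega_q$.

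We use the following results of \cite{LT}. None of them involves monotonicity or \eqref{eq:extra}.

\begin{itemize}
\item[(L1)] (Sections 4.3 and 6.) The set $\{\sigma<\infty\}=\bar U_\Phi$ is compact, and $\sigma$ is continuous on it. For $u\in U_\Phi$ there are $c,C$ with $q(x,y)\ge u(y-x)+c|y-x|-C$, and there is $\phi^u\in\Omega_q$ at bounded distance from $u$. Partial $q$-Lipschitz functions extend to $\Omega_q$.

\item[(L2)] (Sections 4.1, 9, 10.3 and 11.1.) The functional $\cH(\cdot|\Phi)$ has compact lower level sets for local convergence, and $\cH(\mu|\Phi)$ is the average of its values on the ergodic components of $\mu$. Each slope in $\bar U_\Phi$ has a minimizer, which can be chosen measurably. For ergodic $\mu$ on $\Omega_q$, almost surely $\phi(x)-\phi(0)=S(\mu)(x)+o(|x|)$.

\item[(L3)] (Section 11.1.) Let $D\subset\R^d$ be bounded, open and convex, let $b\in U_\Phi$, and sample $\phi$ from $\gamma_{nD\cap\Z^d}(\cdot,\phi^b)$. Consider the rescaled profile $\phi(n\,\cdot)/n$ and the measure $\int_D\delta_{(x,\theta_{[nx]}\phi)}dx$, where $[nx]$ is the closest point of $\cL$. This pair satisfies a large deviations principle at speed $n^d$, for the uniform and weak topologies. The rate of $(g,\int_D\delta_x\otimes\mu_x\,dx)$ is
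\[
\int_D\big(\cH(\mu_x|\Phi)-\sigma(b)\big)\,dx
\]
if $g=b$ on $\partial D$ and almost every $\mu_x$ is invariant with slope $\nabla g(x)$. It is infinite otherwise.
\end{itemize}

\subsection{Confining submodular potentials}

Let $\mathcal C_\cL$ be the class of potentials such that:
\begin{enumerate}
\item $\Phi$ has finite range $R$, and each $\Phi_A$ takes values in $[0,\infty]$ and is lower semicontinuous;
\item $\Phi_A(\phi\wedge\psi)+\Phi_A(\phi\vee\psi)\le\Phi_A(\phi)+\Phi_A(\psi)$ for all $A,\phi,\psi$;
\item for all neighbors $x,y$, we have $H_{\{x\}}(\phi)\to\infty$ as $|\phi(y)-\phi(x)|\to\infty$, uniformly in $\phi$.
\end{enumerate}
The third condition cannot simply be dropped. If $E=\R$ and only edges in the first coordinate direction interact, then $\sigma$ does not depend on the other components of the slope.

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:A}
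If $\Phi\in\SW$ is monotone, then $\sigma$ is strictly convex on $U_\Phi$.
\end{theorem}

For $E=\R$ this is the theorem of \cite{LT}. We prove the case $E=\Z$ in Sections~\ref{sec:expl} and~\ref{sec:proofA}.

\begin{theorem}\label{thm:B}
If $E\in\{\Z,\R\}$ and $\Phi\in\mathcal C_\cL$, then $\sigma$ is strictly convex on $U_\Phi$.
\end{theorem}

This is proved in Sections~\ref{sec:torus} and~\ref{sec:proofB}, which do not use (L1)--(L3).

\section{Exploring two phases}\label{sec:expl}

In this section and the next, $E=\Z$ and $\Phi\in\SW$ is monotone. Fix an affine function $h\le\sigma$ and put $F=\{\sigma=h\}$. Let $G\subset F$ be the set of slopes of ergodic measures $\mu$ with $\cH(\mu|\Phi)=h(S(\mu))$. By (L2), almost every ergodic component of a minimizer with slope in $F$ is such a measure. Hence $F$ lies in the closed convex hull of $G$.

Fix distinct $u_1,u_2\in G$ and corresponding ergodic measures $\mu_1,\mu_2$. Put $u=(u_1+u_2)/2$ and $v=(u_1-u_2)/2$. After relabeling, we may assume that $v(e)>0$, where $e$ is the first basis vector.

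\subsection{Common boundary conditions}

Let $L_\Lambda(\phi)$ be the average of $\delta_{\theta_x\phi}$ over $x\in\Lambda\cap\cL$. We view it as a point in the compact metrizable space of gradient measures on $\Omega_q$.

\begin{lemma}\label{lem:tent}
There are sets $\Lambda_k=\{x\in\Z^d:|v(x)|<n_k,\ |x_i|<k^2n_k\text{ for }i\ge2\}$ with $n_k\to\infty$, local Gibbs measures $\gamma_k$ in $\Lambda_k$ with boundary conditions in $\Omega_q$, and probability measures $\nu_{1,k},\nu_{2,k}$, with the following properties. Write $\Lambda_k^-=\Lambda_k\cap\{v<0\}$.
\begin{enumerate}
\item[(a)] $\cH(\nu_{i,k}|\gamma_k)=o(|\Lambda_k|)$.
\item[(b)] $L_{\Lambda_k^-}(\phi)\to\mu_i$ in $\nu_{i,k}$-probability.
\item[(c)] For any $\nu_k$ with $\cH(\nu_k|\gamma_k)=o(|\Lambda_k|)$, the distance from $L_{\Lambda_k}(\phi)$ to the set $\mathcal M$ of minimizers of slope $u$ tends to zero in $\nu_k$-probability.
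\end{enumerate}
\end{lemma}

\begin{proof}
Fix $u^*\in U_\Phi$ and a minimizer $\mu^*$ of that slope. Put $\delta=1/k$ and $b=(1-\delta)u+\delta u^*\in U_\Phi$. We apply (L3) to $b$ and $D=\{|v|<1,\ |x_i|<k^2\text{ for }i\ge2\}$. Define
\[
w=1-|v|,\qquad \omega(x)=1\wedge c\delta\big(k^2-\max_{i\ge2}|x_i|\big),\qquad g_{1,2}=b\pm(1-\delta)\omega w.
\]
Both $g_i$ equal $b$ on $\partial D$, and
\[
\nabla g_{1,2}=(1-\delta)(u\pm\omega\nabla w)+\delta\big(u^*\pm(k-1)w\nabla\omega\big).
\]
The first bracket lies in $[u_1,u_2]$. The second lies in $U_\Phi$ if $c$ is small. So $\nabla g_i\in\bar U_\Phi$.

The set $\{\omega=1\}$ covers all but a fraction $O(\delta)$ of $D$. On it, take $\mu_x=(1-\delta)\mu_i+\delta\mu^*$ where $v<0$, and $\mu_x=(1-\delta)\mu_{3-i}+\delta\mu^*$ where $v>0$. Elsewhere take a minimizer of slope $\nabla g_i(x)$. Since $\sigma(u_1)+\sigma(u_2)=2\sigma(u)$, the rate divided by the volume of $D$ tends to zero as $k\to\infty$. So there are $\varepsilon_k\to0$ such that, for all large enough $n_k$, the event that $L_{\Lambda_k^-}(\phi)$ is within $\varepsilon_k$ of $\mu_i$ has probability at least $e^{-\varepsilon_k|\Lambda_k|}$. Conditioning on this event gives (a) and (b).

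Let $O_j$ be the open $1/j$-neighborhood of $\mathcal M$. By (L1) and (L2) there are $c_j>0$ and $k_j$ such that, for $k\ge k_j$, every invariant $\mu\notin O_j$ of slope $b$ satisfies $\cH(\mu|\Phi)\ge\sigma(b)+2c_j$. In (L3), the average of the $\mu_x$ has slope $b$ whenever the rate is finite. We can therefore choose $n_k$ so large that $\gamma_k(L_{\Lambda_k}\notin O_j)\le e^{-c_j|\Lambda_k|}$ for all $j\le k$ with $k_j\le k$. Now (c) follows from the entropy inequality $\nu(A)\log(1/\gamma(A))\le\cH(\nu|\gamma)+\log2$.
\end{proof}

From now on we drop the index $k$. The symbol $o(\cdot)$ refers to $k\to\infty$.

\subsection{Sampling one site at a time}

We construct $\phi_1\sim\nu_1$ and $\phi_2\sim\nu_2$ together. At each step their values are known on a set $P\supset\Z^d\setminus\Lambda$, and the history determines the next site $x\notin P$. For a $q$-Lipschitz function $\psi$ on $P$, let $Q(\psi,\cdot):(0,1)\to\Z$ be the quantile function of $\phi(x)$ under $\gamma_{\Z^d\setminus P}(\cdot,\psi)$. Monotonicity gives, for $m\in\Z$,
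\begin{equation}\label{eq:Q}
\psi\le\psi'+m\text{ on }P,\quad t\le t'\qquad\Longrightarrow\qquad Q(\psi,t)\le Q(\psi',t')+m.
\end{equation}

Given $\phi_i|_P$, take the density of the conditional law of $\phi(x)$ under $\nu_i$ with respect to that under $\gamma$, and compose it with $Q(\phi_i,\cdot)$. The result is a probability density $p_i$ on $(0,1)$. Draw a fresh uniform variable $T_0$, let $T_i$ be its image under the quantile function of $p_i$, and set $\phi_i(x)=Q(\phi_i,T_i)$.

Each step has the correct conditional law, so $\phi_i$ has law $\nu_i$. Define the \emph{cost} of the step by $\kappa(x)=\sum_{i=1,2}\int p_i\log p_i$. By the chain rule,
\begin{equation}\label{eq:cost}
\E\sum_{x\in\Lambda}\kappa(x)=\cH(\nu_1|\gamma)+\cH(\nu_2|\gamma)=o(|\Lambda|).
\end{equation}

A \emph{follower} is a function $\chi$ with the same boundary values, built alongside by $\chi(x)=Q(\chi,T)$. Here $T$ is one of $T_0$, $T_1$, $T_2$, $T_1\vee T_2$, and the choice depends only on the history before the step.

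\begin{lemma}\label{lem:follow}
Condition on the history up to a stopping time, at which the known set is $P$. The relative entropy of the law of a follower $\chi$ with respect to $\gamma_{\Z^d\setminus P}(\cdot,\chi)$ is at most the expected total cost of the later steps at which $T_0$ is not chosen.
\end{lemma}

\begin{proof}
The distribution function of $T_1\vee T_2$ is the minimum of those of $T_1$ and $T_2$. Its density therefore equals $p_1$ or $p_2$ at almost every point. As $p\log p-p+1\ge0$, the density $p$ of any of the four choices satisfies $\int p\log p\le\kappa(x)$. The integral vanishes for $T_0$.

For bounded $g$, follow the process $M=\log\gamma_{\Z^d\setminus P}(e^g,\chi)$ as $P$ grows. Its value $M'(t)$ after a step with $T=t$ satisfies $\int_0^1e^{M'(t)}dt=e^M$. By the variational formula for entropy, the conditional mean of $M'(T)-M$ is at most $\int p\log p$. The final value of $M$ is $g(\chi)$. Sum over the steps and take the supremum over $g$.
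\end{proof}

\subsection{The order of exploration}

Put $f=\phi_1-\phi_2$. This function is $2K$-Lipschitz for $d_1$ and vanishes off $\Lambda$. A \emph{column} is the intersection of $\Lambda$ with a line parallel to $e$.

The exploration runs in stages $a=1,2,\dots$. In stage $a$ we visit the columns in turn. In each, we keep revealing sites in the direction $e$ until the column contains a known site with $f\ge a$, or is exhausted. Let $P_a$ be the known set after stage $a$. The first site of a column with $f\ge a$, if there is one, is a \emph{record of level $a$}. Let $\mathcal R$ be the set of pairs $(a,z)$ such that $z\in\Lambda^-$ is a record of level $a$.

\begin{lemma}\label{lem:order}
The exploration has the following properties.
\begin{enumerate}
\item[(E1)] If $x$ is revealed in stage $a$, then $x-e$ is already known and $f(x-e)<a$. In particular $f<a+2K$ on $P_a$.
\item[(E2)] Every site within $d_1$-distance $s$ of a record of level $a$ lies in $P_{a+2K(s+1)}$.
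\item[(E3)] A site is a record of at most $2K$ levels, and $\E|\mathcal R|\ge(2v(e)-o(1))|\Lambda^-|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(E1) and the first part of (E3) are immediate. If $z$ is a record of level $a$, then $f(z-je)<a+2K$ for all $j\ge0$. If $d_1(x,z)\le s$, it follows that $f(x-je)<a+2K(s+1)$ for all $j\ge0$. This gives (E2).

A column contributes to $|\mathcal R|$ at least the value of $f$ at its last site in $\Lambda^-$. Hence $|\mathcal R|\ge\sum_{x\in\Lambda^-}(f(x)-f(x-e))$, and Lemma~\ref{lem:tent}(b) applies.
\end{proof}

\section{Proof of strict convexity for monotone potentials}\label{sec:proofA}

\subsection{An ergodic phase at the midpoint}

\begin{proposition}\label{prop:mid}
We have $u\in G$. Thus $G$ is closed under taking midpoints.
\end{proposition}

\begin{proof}
In stage $a$ put $A=\lceil a/2\rceil+2K$. We construct a follower such that
\begin{equation}\label{eq:tube}
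\phi_1-A\le\chi\le\phi_2+A\quad\text{on the known set.}
\end{equation}
This holds initially, and it persists when $a$ increases. Let $x$ be the next site and let $y=x-e$.

If $\chi(y)\le\phi_2(y)+A-2K$, choose $T_1$. The lower bound at $x$ follows from \eqref{eq:Q}, and the upper bound from the Lipschitz property. Otherwise choose $T_2$, so that the upper bound follows from \eqref{eq:Q}. In this case (E1) gives
\[
\chi(y)>\phi_1(y)-a+A-2K\ge\phi_1(y)-A+2K,
\]
and the lower bound follows from the Lipschitz property. This proves \eqref{eq:tube}.

At a record of level $a$ we have $f\ge a$. By \eqref{eq:tube}, every record therefore belongs to
\[
X=\{x\in\Lambda:|2\chi(x)-\phi_1(x)-\phi_2(x)|\le4K+1\}.
\]
Shift $(\nabla\phi_1,\nabla\phi_2,\nabla\chi,X)$ by a uniform point of $\Lambda^-\cap\cL$, and let $\pi$ be a subsequential limit in law. It is $\cL$-invariant. Under $\pi$, the function $\phi_i$ has law $\mu_i$, and $2\chi-\phi_1-\phi_2$ has bounded oscillation on $X$. By (E3), the set $X$ is nonempty with positive probability.

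By Poincar\'e recurrence, almost surely $X$ contains infinitely many points of $x+\N y$, for every $x\in X$ and $y\in\cL$. So on the event $X\ne\emptyset$, the asymptotic slope of $\chi$ is $u$.

By Lemma~\ref{lem:follow} and \eqref{eq:cost}, Lemma~\ref{lem:tent}(c) applies to the law of $\chi$. Since $\mathcal M$ is compact and convex, $\E L_\Lambda(\chi)$ converges along a further subsequence to some $\mu\in\mathcal M$. The $\chi$-marginal of $\pi$ is at most $2\mu$. Hence a positive proportion of the ergodic components of $\mu$ have slope $u$, and $u\in G$.
\end{proof}

\subsection{A strong maximum principle}

Let $B\subset\Delta$ be finite sets with $d_1(B,\Delta\setminus B)>R$, and let $\psi\le\psi'$ in $\Omega_q$. Define the \emph{gap}
\[
\Gamma(x)=\gamma_\Delta(\phi(x),\psi')-\gamma_\Delta(\phi(x),\psi)\ge0.
\]
Call $x\in B$ \emph{loose} if, under $\gamma_\Delta(\cdot,\psi)$, the height $\phi(x)$ can take two values which differ by at least $2K$.

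\begin{lemma}\label{lem:smp}
There is $c\in(0,1]$, depending only on $\Phi$ and $|B|$, such that $\Gamma(x)\ge c\,(\Gamma(y)\wedge1)$ whenever $x,y\in B$ are neighbors and $x$ is loose.
\end{lemma}

\begin{proof}
Couple samples $\phi\le\phi'$ of the two measures, and put $s=\phi(y)$ and $s'=\phi'(y)$. Let $[\ell_-,\ell_+]$ and $[\ell'_-,\ell'_+]$ be the ranges of $\phi(x)$ and $\phi'(x)$, so that $\ell_\pm\le\ell'_\pm$.

Consider the laws of the height at $x$ under $\gamma_{\Delta\setminus\{y\}}(\cdot,\phi)$ and $\gamma_{\Delta\setminus\{y\}}(\cdot,\phi')$. They are stochastically ordered, and $\Gamma(x)$ is the expected difference of their means. The first is supported on the integers in
\[
[\,\ell_-\vee(s-q(x,y)),\ \ell_+\wedge(s+q(y,x))\,],
\]
and the second on the same interval with primes. Each of these integers has probability at least $c_0=e^{-C|B|}$. Indeed, $|H_B|\le C|B|$ on $\Omega_q$, there are at most $(2K+1)^{|B|}$ ways to fill in $B$, and the allowed fillings do not depend on the heights in $\Delta\setminus B$.

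Suppose that $s<s'$. If the lower endpoints agree, then $\ell_-\ge s'-q(x,y)$. If the upper endpoints agree, then $\ell_+\le s+q(y,x)$. Together these would give $\ell_+-\ell_-<2K$, which is excluded. So the supports differ at an endpoint, and the means differ by at least $c_0$. Thus $\Gamma(x)\ge c_0\P(s<s')$.

If $\P(s<s')=1$ we are done. Otherwise the ranges of $s$ and $s'$ intersect. Each has length at most $2K|B|$, so $\Gamma(y)\le4K|B|\,\P(s<s')$.
\end{proof}

\subsection{Phases cannot branch}

\begin{proposition}\label{prop:branch}
The slopes $u_1$ and $u_2$ cannot both lie in $U_\Phi$.
\end{proposition}

\begin{proof}
Suppose that they do, and put $\alpha=2v(e)>0$. Fix an integer $M$ with $\alpha M\ge2K+4$. Then fix $\vartheta\in(0,1/2)$ small, and $\varepsilon\in(0,1)$ small in terms of $\vartheta$. Let $r$ be a large integer. The constants $M,\vartheta,\varepsilon$ do not depend on $r$, while $c_r$ and $C_r$ may.

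\emph{Step 1: regular sites.} For a site $z$ put
\[
B_z=z+[r/2,(M+1)r]\times[-\vartheta r,\vartheta r]^{d-1},\qquad x_z=z+re,\qquad y_z=z+Mre.
\]
Call $z$ \emph{regular} if, for $i=1,2$ and all $|w|\le(M+2)r$,
\[
z+w\in\Lambda\quad\text{and}\quad|\phi_i(z+w)-\phi_i(z)-u_i(w)|\le\varepsilon r.
\]
By Lemma~\ref{lem:tent}(b) and (L2), the expected number of irregular sites in $\Lambda^-$ is at most $(\beta_r+o(1))|\Lambda^-|$, where $\beta_r\to0$ as $r\to\infty$.

\emph{Step 2: two followers.} Fix a level $a$, and put
\[
a'=a+2K(r+1),\qquad a''=a+2K(d(M+2)r+1).
\]
The follower $\chi^0$ uses $T_2$ through stage $a''$. The follower $\chi^1$ uses $T_2$ through stage $a'$, and then $T_1\vee T_2$ through stage $a''$. Afterwards both use $T_0$. By \eqref{eq:Q} and (E1), we have $\chi^0\le\chi^1$ everywhere, and
\[
\chi^1=\chi^0\text{ on }P_{a'},\qquad \chi^0=\phi_2\text{ on }P_{a''},\qquad \chi^1\ge\phi_1-a'-2K\text{ on }P_{a''}.
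\]
Let $z$ be a record of level $a$. By (E2), we always have $\chi^1(x_z)=\chi^0(x_z)$, and $P_{a''}$ contains all $z+w$ with $|w|\le(M+2)r$. If $z$ is also regular, then the following hold.
\begin{enumerate}
\item[(i)] $B_z\cap P_a=\emptyset$. Indeed, on $B_z$ we have $f\ge a+\alpha r/2-C\vartheta r-2\varepsilon r\ge a+2K$.
\item[(ii)] $(\chi^1-\chi^0)(y_z)\ge f(y_z)-a'-2K\ge\alpha Mr-2\varepsilon r-2K(r+2)\ge r$.
\item[(iii)] Every site $x$ between $x_z$ and $y_z$ is loose for $\psi=\chi^0$, $B=B_z$, and any allowed $\Delta$.
\end{enumerate}
To see (iii), let $w\notin B_z$ be within distance $R$ of $B_z$. Then $|w-x|\ge\vartheta r$. By regularity and (L1) for $u_2$,
\[
\chi^0(x)+2K-q(w,x)\le\chi^0(w)+2\varepsilon r+2K-c\vartheta r+C\le\chi^0(w).
\]
So replacing $\chi^0$ on $B_z$ by $\chi^0\vee(\chi^0(x)+2K-q(\cdot,x))$ keeps it in $\Omega_q$, and raises the height at $x$ by $2K$.

\emph{Step 3: an estimate for each record.} Condition on the history through stage $a$, and write $\E_a$ and $\P_a$ accordingly. Group the columns into classes by their transverse coordinates modulo $r+R+1$, and fix one class. Let $z_1,\dots,z_J$ be its records of level $a$ in $\Lambda^-$ with $B_{z_j}\cap P_a=\emptyset$. This list is determined by the history, and its boxes are more than $R$ apart. Put $\Delta_j=B_{z_j}\cup\dots\cup B_{z_J}$.

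Consider the conditional law of $\chi^i$ on $B_{z_j}$ given $\chi^i$ off $\Delta_j$. Let $h_j^i$ be its mean relative entropy with respect to the corresponding marginal of $\gamma_{\Delta_j}(\cdot,\chi^i)$, and let $h_j=h_j^0+h_j^1$. The chain rule and Lemma~\ref{lem:follow} give
\begin{equation}\label{eq:chain}
\sum_jh_j\le2\,\E_a\sum_{x\in P_{a''}\setminus P_a}\kappa(x).
\end{equation}

Let $\Gamma_j$ be the gap for $\Delta_j$ and $(\psi,\psi')=(\chi^0,\chi^1)$. By Pinsker's inequality, for $w\in B_{z_j}$,
\[
|\E_a\Gamma_j(w)-\E_a(\chi^1-\chi^0)(w)|\le C_r\sqrt{h_j}.
\]
Let $\rho_j=\P_a(z_j\text{ is irregular})$. Using (ii), we obtain
\[
\E_a\Gamma_j(x_{z_j})\le C_r\sqrt{h_j},\qquad \E_a\Gamma_j(y_{z_j})\ge r(1-\rho_j)-C_r\sqrt{h_j}.
\]

The two followers agree at $z_j\notin\Delta_j$, so we always have $\Gamma_j(y_{z_j})\le2KMr$. If $z_j$ is regular, then (iii) and repeated use of Lemma~\ref{lem:smp} give $\Gamma_j(x_{z_j})\ge c_r\Gamma_j(y_{z_j})$. Therefore $\E_a\Gamma_j(y_{z_j})\le2KMr\rho_j+C_r\sqrt{h_j}$, and
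\begin{equation}\label{eq:one}
1\le(2KM+1)\rho_j+C_r\sqrt{h_j}.
\end{equation}
By (i), a record omitted from the list is surely irregular. It satisfies \eqref{eq:one} with $h_j=0$.

\emph{Step 4: summation.} Sum \eqref{eq:one} over all of $\mathcal R$ and take expectations. There are at most $C_r$ classes, and each site lies in $P_{a''}\setminus P_a$ for at most $C_r$ levels $a$. By \eqref{eq:chain} and \eqref{eq:cost}, the expected sum of all the $h_j$ is $o(|\Lambda|)$. As $|\mathcal R|\le2K|\Lambda|$, the Cauchy--Schwarz inequality gives the same for the $\sqrt{h_j}$. With (E3) we conclude that
\[
\alpha\le2K(2KM+1)\beta_r.
\]
This is false for large $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that $\sigma$ is affine on a nontrivial segment in $U_\Phi$. Let $h$ support $\sigma$ at its midpoint, so that $F$ contains the segment. By Proposition~\ref{prop:mid}, the set $G$ is dense in its closed convex hull, which contains $F$. So $G$ contains two distinct slopes of $U_\Phi$. This contradicts Proposition~\ref{prop:branch}.
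\end{proof}

\section{Submodular potentials on the torus}\label{sec:torus}

From now on $\Phi\in\mathcal C_\cL$ and $U_\Phi\ne\emptyset$. The heights may be integer or real.

\subsection{Convexity}

If $E=\Z$, let $\lfloor\phi,\psi\rfloor$ and $\lceil\phi,\psi\rceil$ be $(\phi+\psi)/2$ rounded down and up. If $E=\R$, both denote $(\phi+\psi)/2$. We use the \emph{four functions theorem} in two forms \cite{AD,KR,KL,HKS}. Let $(\phi^-,\phi^+)$ stand throughout for $(\phi\wedge\psi,\phi\vee\psi)$, or throughout for $(\lfloor\phi,\psi\rfloor,\lceil\phi,\psi\rceil)$. For nonnegative Borel functions on $E^m$,
\[
f_1(\phi)f_2(\psi)\le f_3(\phi^-)f_4(\phi^+)\ \text{ for all }\phi,\psi
\quad\Longrightarrow\quad
\int f_1\int f_2\le\int f_3\int f_4.
\]
We also use two standard consequences of the first form. Local Gibbs measures of $\Phi$ satisfy the FKG inequality, and they increase stochastically with the boundary condition.

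The next lemma is standard in discrete convex analysis \cite{M}. See also \cite[Section 13.2]{LT}.

\begin{lemma}\label{lem:convex}
We have $\Phi_A(\lfloor\phi,\psi\rfloor)+\Phi_A(\lceil\phi,\psi\rceil)\le\Phi_A(\phi)+\Phi_A(\psi)$. Moreover, put $q_A(x,y)=\sup\{\phi(y)-\phi(x):\Phi_A(\phi)<\infty\}$. Then $\Phi_A(\phi)<\infty$ provided that $\phi(y)-\phi(x)\le q_A(x,y)$ for all distinct $x,y\in A$, with strict inequalities if $E=\R$.
\end{lemma}

\begin{proof}
For $a\in E$, replace $(\phi,\psi)$ by $(\phi\vee(\psi+a),(\phi-a)\wedge\psi)$. This preserves the sum, does not increase the total energy, and turns the difference into $a+|\phi-\psi-a|$. A suitable $a$ halves the oscillation of the difference on $A$, rounded up if $E=\Z$. Iterate. For $E=\Z$ the oscillation becomes at most one, and then the pair consists of the two rounded midpoints, up to additive constants. For $E=\R$ use lower semicontinuity.

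For the second claim, choose $\psi_{xy}$ with $\Phi_A(\psi_{xy})<\infty$, $\psi_{xy}(y)=\phi(y)$ and $\psi_{xy}(x)\le\phi(x)$. Then $\phi=\max_y\min_{x\ne y}\psi_{xy}$ on $A$.
\end{proof}

Call $\phi$ \emph{admissible} on a set if it satisfies these inequalities for all $A$ in that set. Admissibility is preserved by $\vee$, $\wedge$ and midpoints. For $E=\R$, each $\Phi_A$ is convex, and is continuous at admissible functions. We record three consequences.

First, the function $t\mapsto\inf\{H_{\{x\}}(\phi):\phi(y)-\phi(x)=t\}$ is convex. It diverges for neighbors $x,y$, so
\begin{equation}\label{eq:linear}
H_{\{x\}}(\phi)\ge c|\phi(y)-\phi(x)|-C.
\end{equation}
Second, since $\Phi\ge0$,
\begin{equation}\label{eq:lattice}
\Phi_A(\phi\vee\psi),\ \Phi_A(\phi\wedge\psi)\le\Phi_A(\phi)+\Phi_A(\psi).
\end{equation}

Third, fix a compact set $V\subset U_\Phi$. A measure of finite specific free energy is supported on admissible functions. Its mean height function therefore satisfies the same inequalities, and has a periodic gradient. Take convex combinations of finitely many such means, and round down if $E=\Z$. This gives admissible functions $p^v$ for $v\in V$ such that:
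\begin{itemize}
\item $|p^v-v|\le C$, and $p^v(x+z)=p^v(x)+v(z)$ whenever $z\in\cL$ and $v(z)\in E$;
\item $\Phi_A(p^v+\xi)\le C$ for all $A$ and all $\xi:\Z^d\to I$.
\end{itemize}
Here $I=\{0\}$ if $E=\Z$, and $I=[0,\iota]$ with a small $\iota\in(0,1]$ if $E=\R$. Constants below are uniform over $V$, which we take large enough to contain a neighborhood of all slopes under discussion.

\subsection{Fluctuations}

Let $n\in N\N$ be large, and let $v\in V$ satisfy $nv(\Z^d)\subset\Z$. Consider the functions with $\phi(x+nz)=\phi(x)+nv(z)$ for all $z\in\Z^d$, with the height at one site fixed to zero. Let $H_n$ be the sum of $\Phi_A$ over representatives modulo $n\Z^d$. Put $Z_n(v)=\int e^{-H_n}$, and let $\P_{n,v}$ be the associated law. Neither $Z_n(v)$ nor the law of the gradient depends on the fixed site.

\begin{lemma}\label{lem:fluct}
We have $Z_n(v)\ge e^{-Cn^d}$, and for $x\ne y$,
\[
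\P_{n,v}\big(|\phi(y)-\phi(x)-v(y-x)|>t\big)\le Ce^{-ct/\sqrt{|y-x|}}.
\]
\end{lemma}

\begin{proof}
The functions $p^v+\xi$ give the bound on $Z_n(v)$. Integrating \eqref{eq:linear} along a spanning tree gives $\int e^{-H_n/2}\le e^{Cn^d}$. Hence $\E H_n\le Cn^d$. By shift invariance, each increment along an edge has bounded first absolute moment, and $\E(\phi(y)-\phi(x))=v(y-x)+O(1)$.

By the midpoint form of the four functions theorem, $\phi(y)-\phi(x)$ has a log-concave law on $E$. So the increments along edges have bounded variance. Fixing the height at $y$, the FKG inequality gives $\Cov(\phi(x)-\phi(y),\phi(z)-\phi(y))\ge0$, and therefore
\[
\Var(\phi(x)-\phi(z))\le\Var(\phi(x)-\phi(y))+\Var(\phi(y)-\phi(z)).
\]
Thus $\Var(\phi(y)-\phi(x))\le C|y-x|$. A log-concave variable $X$ has exponential tails about its mean on the scale $1+\sqrt{\Var X}$, which proves the lemma.
\end{proof}

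\subsection{The surface tension as a torus limit}

\begin{proposition}\label{prop:torus}
Let $u_n\to u\in U_\Phi$ along a sequence of $n\in N\N$, with $nu_n(\Z^d)\subset\Z$. Then $-n^{-d}\log Z_n(u_n)\to\sigma(u)$.
\end{proposition}

\begin{proof}
Put $\|g\|_n=n^{-1}\sum_{x\in\Pi_n}|g(x)|$, $H^0=H^0_{\Pi_n}$ and $p=p^{u_n}$. For a parameter $\tau\ge1$ and any slope $v$, define
\[
W_n(v)=\int e^{-H^0(\phi)-\tau\|\phi-v\|_n}d\lambda^{\Pi_n},\qquad
Y_n=\int 1_{\{\phi-p\in I\text{ on }\partial^R\Pi_n\}}e^{-H^0(\phi)}d\lambda^{\Pi_n}.
\]
Control the sites of $\partial^R\Pi_n$ by the penalty, and the other sites by \eqref{eq:linear}. This gives $\int e^{-(H^0+\|\phi-v\|_n)/2}d\lambda^{\Pi_n}\le e^{Cn^d}$. The functions $p^u+\xi$ give $W_n(u)\ge e^{-Cn^d}$ for large $n$. In both bounds $C$ is independent of $\tau$.

\emph{Step 1: $\liminf n^{-d}\log W_n(u)\ge-\sigma(u)$.} The functions $w_n=-n^{-d}\log W_n$ are $C\tau$-Lipschitz. By the four functions theorem they are midpoint convex up to an error $\tau/n$. So every subsequence has a further subsequence converging to a finite convex function $w$.

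Let $\mu$ have slope $u$. The mean ergodic theorem provides a random slope $s$ of mean $u$ with $\mu(\|\phi-\phi(0)-s\|_n)=o(n^d)$. Choose a finitely valued $\hat s$ of mean $u$ with $\mu(|s-\hat s|)\le\varepsilon$. Let $\phi(0)$ be independent and uniform on $E\cap[0,1)$. Conditioning on $\hat s$ changes the entropy by $O(1)$. The Gibbs variational inequality, applied given $\hat s$, therefore yields
\[
\cH(\mu|\Phi)+C\tau\varepsilon\ge\mu(w(\hat s))\ge w(u).
\]
Let $\varepsilon\to0$ and take the infimum over $\mu$. In particular $\sigma>-\infty$, so $\sigma$ is continuous on $U_\Phi$.

\emph{Step 2: $\limsup n^{-d}\log(W_n(u)/Y_n)\le\varepsilon(\tau)$, where $\varepsilon(\tau)\to0$ as $\tau\to\infty$.} By the two initial bounds, $W_n(u)\le2\int_{\mathcal G}e^{-H^0}$, where
\[
\mathcal G=\{H^0+\tau\|\phi-u\|_n\le Cn^d\}
\]
and $C$ is independent of $\tau$. Let $e_j^*$ be the coordinate functionals and fix a small $\rho>0$. Set
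\[
p^+=p\vee\min_{j,\pm}\big(p^{u_n\pm\rho e_j^*}+c_{j,\pm}\big),
\]
with integers $c_{j,\pm}$ chosen so that $p^+=p$ on $\partial^R\Pi_n$ and $p^+=u_n+\rho\,d_1(\cdot,\Z^d\setminus\Pi_n)+O(1)$ on $\Pi_n$. Define the inverted pyramid $p^-\le p$ likewise. For $\phi\in\mathcal G$ and $\xi\in I^{\Pi_n}$, put
\[
\phi'=(\phi\wedge(p^++\xi))\vee(p^-+\xi).
\]
Then $\phi'-p\in I$ on $\partial^R\Pi_n$. Let $B^+$ and $B^-$ be the sets where $\phi$ is lowered and raised, and let $B$ be their union.

At a site of $B$ farther than $\tau^{-1/2}n$ from the boundary, $|\phi-u|\ge\rho\tau^{-1/2}n/2$ for large $n$. Hence $|B|\le\beta n^d$ with $\beta=C\tau^{-1/2}$. We take $\tau$ so large that $\beta<1/4$. By \eqref{eq:lattice}, $H^0(\phi')\le H^0(\phi)+C\beta n^d$.

For fixed $B^\pm$, the map $(\phi,\xi)\mapsto(\phi',\phi|_B,\xi|_{\Pi_n\setminus B})$ permutes and translates coordinates, so it preserves measure. We bound the measure of the possible $\phi|_B$ given $\phi'$. Each height on $\partial^R\Pi_n$ is within $Cn^{d+1}$ of $u$, and these contribute $e^{o(n^d)}$. The other heights in $B$ are determined by their increments from the preceding site in the first coordinate direction. By \eqref{eq:linear}, these increments have total absolute value at most $Cn^d$. They therefore range over a set of measure at most $e^{C\beta n^d}(C/\beta)^{\beta n^d}$.

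The number of choices of $B^\pm$ obeys a bound of the same form. Integrating out $\xi$ costs a factor $\lambda(I)^{-|B|}$. Altogether,
\[
\int_{\mathcal G}e^{-H^0}\le e^{C\beta\log(1/\beta)n^d+o(n^d)}\,Y_n.
\]

\emph{Step 3: $Y_n\le e^{o(n^d)}Z_n(u_n)$ and $Y_n\le e^{-n^d\sigma(u)+o(n^d)}$.} Place a configuration counted by $Y_n$ on each tile $\Pi_n+nz$, raised by $nu_n(z)$. A term $\Phi_A$ meeting two tiles only involves their boundary layers, where the heights have the form $p+\xi$. These terms contribute $O(n^{d-1})$ per tile.

Using the same configuration on every tile gives the first bound. For the second, use independent samples with density $e^{-H^0}/Y_n$ and average over shifts in $\cL$. The resulting measure has slope $u_n$, so $\sigma(u_n)\le-n^{-d}\log Y_n+O(1/n)$.

\emph{Step 4: $Z_n(u_n)\le e^{o(n^d)}W_n(u)$.} We have $H_n\ge H^0$. By Lemma~\ref{lem:fluct}, $\|\phi-\phi(0)-u\|_n=o(n^d)$ with probability at least $1/2$ under $\P_{n,u_n}$. Integrating $\phi(0)$ over $E\cap[0,1)$ gives the bound.

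Steps 1--3 give $\liminf n^{-d}\log Z_n(u_n)\ge-\sigma(u)-\varepsilon(\tau)$. Steps 2--4 give $\limsup n^{-d}\log Z_n(u_n)\le-\sigma(u)+\varepsilon(\tau)$. Let $\tau\to\infty$.
\end{proof}

\section{Proof of strict convexity for submodular potentials}\label{sec:proofB}

Let $\Lambda=[-L,L]^d\cap\Z^d$ and $\Lambda^+=[-L-R,L+R]^d\cap\Z^d$. For a boundary condition $\psi$ on $\Lambda^+\setminus\Lambda$, put
\[
\cE(\psi)=-\log Z_\Lambda(\psi),\qquad m_\psi(x)=\gamma_\Lambda(\phi(x),\psi),
\]
the latter when $\cE(\psi)<\infty$. All moments are finite by \eqref{eq:linear}. The two forms of the four functions theorem give
\begin{equation}\label{eq:two}
\cE(\psi_1)+\cE(\psi_2)\ge\cE(\psi_1\wedge\psi_2)+\cE(\psi_1\vee\psi_2)\ge\cE(\lfloor\psi_1,\psi_2\rfloor)+\cE(\lceil\psi_1,\psi_2\rceil).
\end{equation}
The \emph{gain} of $(\psi_1,\psi_2)$ is the leftmost expression minus the rightmost. It is unchanged when a constant in $E$ is added to either function.

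\subsection{The case of equality}

\begin{lemma}\label{lem:equal}
If the first inequality in \eqref{eq:two} is an equality between finite numbers, then $m_{\psi_1\wedge\psi_2}=m_{\psi_1}\wedge m_{\psi_2}$ on $\Lambda$.
\end{lemma}

\begin{proof}
Fix $x\in\Lambda$. Let $\alpha_1,\alpha_2,\alpha_\wedge,\alpha_\vee$ be the densities of $\phi(x)$ for the four boundary conditions. Apply the four functions theorem to the other coordinates. Since the normalizing constants cancel,
\[
\alpha_1(s)\alpha_2(t)\le\alpha_\wedge(s\wedge t)\,\alpha_\vee(s\vee t).
\]
For $s\le t$, put
\[
a=\alpha_1(s)\alpha_2(t),\quad b=\alpha_1(t)\alpha_2(s),\quad a'=\alpha_\wedge(s)\alpha_\vee(t),\quad b'=\alpha_\wedge(t)\alpha_\vee(s).
\]
Then $a,b\le a'$ and $ab\le a'b'$. From $(a'-a)(a'-b)\ge0$ we get $a+b\le a'+b'$.

Both sides of this last inequality are symmetric in $(s,t)$ and have integral $2$ over $E^2$. They therefore agree almost everywhere. Integrating against $s+t$ and $st$ shows that the means of $\alpha_1,\alpha_2$ have the same sum and product as those of $\alpha_\wedge,\alpha_\vee$. The mean of $\alpha_\wedge$ is the smaller one, by monotonicity.
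\end{proof}

The next lemma is the maximum principle in this setting.

\begin{lemma}\label{lem:indep}
Let $\psi\le\psi'$ have finite $\cE$, and let $S=\{x\in\Lambda:m_\psi(x)=m_{\psi'}(x)\}$. Then $\phi|_S$ and $\phi|_{\Lambda\setminus S}$ are independent under $\gamma_\Lambda(\cdot,\psi')$.
\end{lemma}

\begin{proof}
Fix $x\in S$ and $y\in\Lambda\setminus S$. Let $\alpha,\alpha'$ be the densities of $\phi(y)$ for $\psi,\psi'$. They are distinct, and the four functions theorem gives
\begin{equation}\label{eq:mlr}
\alpha(t)\alpha'(s)\le\alpha(s)\alpha'(t)\qquad(s\le t).
\end{equation}
Let $g(s)$ and $g'(s)$ be the conditional means of $\phi(x)$ given $\phi(y)=s$ in the two measures. Put
\[
\tilde g(s)=\inf\{g'(t):t\ge s,\ \alpha'(t)>0\}.
\]
This function is increasing. By monotonicity it equals $g'$ where $\alpha'>0$, and it is at least $g$ where $\alpha>0$. So
\[
m_\psi(x)=\alpha(g)\le\alpha(\tilde g)\le\alpha'(\tilde g)=m_{\psi'}(x),
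\]
and equality holds throughout.

Suppose that $g'$ is not $\alpha'$-almost surely constant. Then some half-line $J=\{\tilde g>\ell\}$ has $\alpha(J)=\alpha'(J)\in(0,1)$. The two sides of \eqref{eq:mlr} have equal integrals over $s\notin J$, $t\in J$, so they agree almost everywhere there. Integrating out either variable gives $\alpha=\alpha'$, a contradiction. Thus $\Cov(\phi(x),\phi(y))=0$ under $\gamma_\Lambda(\cdot,\psi')$.

We conclude as in \cite{N}. Let $f_1(\phi|_S)$ and $f_2(\phi|_{\Lambda\setminus S})$ be $1$-Lipschitz in each coordinate. The functions $\sum_S\phi\pm f_1$ and $\sum_{\Lambda\setminus S}\phi\pm f_2$ are increasing. The FKG inequality gives $|\Cov(f_1,f_2)|\le\Cov(\sum_S\phi,\sum_{\Lambda\setminus S}\phi)=0$.
\end{proof}

\subsection{The gain in one box}

Fix distinct $u_1,u_2\in U_\Phi$, and a signed basis vector $e$ with $(u_1-u_2)(e)>0$. Fix $\rho>0$ with $u_1\pm\rho e_j^*\in V$ for all $j$. Let $0<\varepsilon<\min\{\rho/8,(u_1-u_2)(e)/32\}$, and put $y=\lfloor L/8\rfloor e$.

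Call a boundary condition $\psi$ \emph{good for $u_i$} if it has an admissible extension to $\Lambda^+$ such that
\begin{equation}\label{eq:good}
\max_{w\in\Lambda^+}|\psi(w)-\psi(0)-u_i(w)|\le\varepsilon L,\qquad|m_\psi(y)-m_\psi(0)-u_i(y)|\le\varepsilon L.
\end{equation}

\begin{proposition}\label{prop:gain}
For all large $L$, the gain of $(\psi_1,\psi_2)$ is positive whenever $\psi_i$ is good for $u_i$, for $i=1,2$.
\end{proposition}

\begin{proof}
Suppose that the gain is zero. Normalize the extension of $\psi_1$ by $\psi_1(0)=0$. By \eqref{eq:good}, the function $m_{\psi_1}-m_{\psi_2}$ increases by more than one from $0$ to $y$. After adding a constant to $\psi_2$, it is negative at $0$ and positive at $y$.

Both inequalities in \eqref{eq:two} are equalities. Apply Lemma~\ref{lem:equal}, and then Lemma~\ref{lem:indep} to $\psi_1\wedge\psi_2\le\psi_1$. The set $S=\{m_{\psi_1}\le m_{\psi_2}\}$ contains $0$ but not $y$, and the heights on $S$ are independent of the others under $\gamma_\Lambda(\cdot,\psi_1)$. Choose neighbors $x\in S$ and $x'\notin S$ on the segment from $0$ to $y$.

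Consider the admissible cone $p_*=\min_{j,\pm}p^{u_1\pm\rho e_j^*}$. It satisfies $p_*(w)=u_1(w)-\rho|w|+O(1)$, and $\Phi_A(p_*)\le C$ by \eqref{eq:lattice}. For $t\in E\cap[\rho L/2,3\rho L/4]$, the function $\eta_t=\psi_1\vee(p_*+t)$ is admissible. By \eqref{eq:good}, it equals $\psi_1$ off $\Lambda$, and it equals $p_*+t$ where $|w|\le L/4$.

Take two such values with $t'-t\ge\rho L/5$. Let $\zeta$ equal $\eta_{t'}$ on $S$ and $\eta_t$ elsewhere, and let $\zeta'$ be the opposite choice. Independence gives
\[
H_\Lambda(\zeta)+H_\Lambda(\zeta')\le H_\Lambda(\eta_t)+H_\Lambda(\eta_{t'})<\infty.
\]
For $E=\R$, exchanging the heights on $S$ preserves the total energy for almost every pair of functions. The display then follows from continuity at $\eta_t,\eta_{t'}$ and lower semicontinuity at $\zeta,\zeta'$.

Since $\zeta\wedge\zeta'=\eta_t$ and $\zeta\vee\zeta'=\eta_{t'}$, each term $\Phi_A$ satisfies the reverse inequality. So equality holds term by term, and $H_{\{x\}}(\zeta)\le2H_{\{x\}}(p_*)\le C$. But $\zeta(x)-\zeta(x')\ge\rho L/5-C$. For large $L$ this contradicts \eqref{eq:linear}.
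\end{proof}

\subsection{From one box to the torus}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
As $\sigma$ is convex, it suffices to prove that $2\sigma(u)<\sigma(u_1)+\sigma(u_2)$ for $u=(u_1+u_2)/2$. Fix a large $L$ and an integer $L'\in N\N$ with $L'>2(L+R)+1$. For $n\in L'\N$, choose $u_{i,n}\to u_i$ with $nu_{i,n}(\Z^d)\subset2\Z$, and let $u_n$ be their average. The torus contains $J=(n/L')^d$ boxes $\Lambda+z$ with $z\in L'\Z^d$. We fix the height at a site outside these boxes.

\emph{Most boxes are good.} Under $\P_{n,u_{i,n}}$, the first condition in \eqref{eq:good} fails with probability at most $CL^de^{-c\sqrt L}$ for large $n$, by Lemma~\ref{lem:fluct}. The quantity $m_\phi(y)-m_\phi(0)$ is a conditional expectation of $\phi(y)-\phi(0)$. So the second condition fails with probability at most $C/\sqrt L$. If $L$ is large, Markov's inequality shows that with probability at least $9/10$, at most $J/10$ boxes fail \eqref{eq:good}.

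For $E=\R$ we add to the definition of a good boundary condition that the extension satisfies each admissibility inequality with margin at least $\eta>0$. Suppose that at least $J/10$ boxes have a smaller margin. There are at most $C_L^J$ ways to choose such boxes and one offending pair of sites in each. Each chosen height difference lies in a fixed interval of length $\eta$. Complete these disjoint pairs to a spanning tree using lattice edges, and integrate using \eqref{eq:linear}. As $Z_n\ge e^{-Cn^d}$, the probability is at most $C_L^Je^{Cn^d}\eta^{J/10}$. This tends to zero if $\eta$ is small.

Let $\mathcal G_i$ be the event that at least $2J/3$ boxes have a boundary condition which is good for $u_i$. For either choice of $E$, we have shown that $\P_{n,u_{i,n}}(\mathcal G_i)\ge1/2$ for large $n$.

\emph{The gain is uniform.} If $E=\Z$, there are finitely many good boundary conditions up to constants. If $E=\R$, they form a compact set up to constants. Here we use that $m_\psi$ is $1$-Lipschitz in $\psi$, by monotonicity. Also $\cE$ is convex, and it is finite near good boundary conditions and their midpoints, hence continuous there. In both cases, Proposition~\ref{prop:gain} shows that the gain of a good pair is at least some $\delta>0$.

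\emph{Conclusion.} Integrate out the heights in all the boxes. The remaining heights have Hamiltonian
\[
\tilde H(\phi)=\sum_z\cE(\theta_z\phi)+\sum_{A\text{ meeting no box}}\Phi_A(\phi),
\]
with sums taken modulo $n\Z^d$. If $\phi_1\in\mathcal G_1$ and $\phi_2\in\mathcal G_2$, then at least $J/3$ boxes are good for both. Their rounded midpoints are torus configurations of slope $u_n$. By \eqref{eq:two} and Lemma~\ref{lem:convex},
\[
\tilde H(\lfloor\phi_1,\phi_2\rfloor)+\tilde H(\lceil\phi_1,\phi_2\rceil)\le\tilde H(\phi_1)+\tilde H(\phi_2)-\delta J/3.
\]
The four functions theorem, with $f_i=1_{\mathcal G_i}e^{-\tilde H}$ for $i=1,2$, now gives
\[
\tfrac14Z_n(u_{1,n})Z_n(u_{2,n})\le e^{-\delta J/3}Z_n(u_n)^2.
\]
By Proposition~\ref{prop:torus},
\[
\sigma(u_1)+\sigma(u_2)-2\sigma(u)\ge\frac{\delta}{3(L')^d}>0.\qedhere
\]
\end{proof}

\section{Applications}

The results of \cite[Sections 4.1 and 4.2]{LT} that assume strict convexity now apply to every monotone $\Phi\in\SW$. In particular, every slope in $U_\Phi$ has an ergodic minimizer, and the rescaled surface has a unique limit shape for the boundary profiles considered there. Since submodular potentials are monotone, the freezing hypothesis of \cite[Section 4.5]{LT} can be deleted.

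Theorem~\ref{thm:B} also covers many-body interactions with unbounded gradients, such as the following.

\begin{corollary}
Let $\varphi:[0,\infty)\to[0,\infty)$ be convex, nondecreasing and unbounded. Put $\Phi_A=\varphi(\max_A\phi-\min_A\phi)$ when $A$ is a translate of $\{0,1\}^d$, and $\Phi_A=0$ otherwise. Then $\sigma$ is strictly convex on $U_\Phi$, for both $E=\Z$ and $E=\R$.
\end{corollary}

\begin{proof}
Let $r_1,r_2$ be the oscillations of $\phi,\psi$ on $A$. The oscillations of $\phi\wedge\psi$ and $\phi\vee\psi$ are each at most $r_1\vee r_2$, and their sum is at most $r_1+r_2$. As $\varphi$ is convex and nondecreasing, $\Phi_A$ is submodular. Every edge lies in one of the cubes, so $\Phi\in\mathcal C_\cL$.
\end{proof}

\end{document}
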